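\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=.76,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbf R}
\newcommand\T{\mathbf T}
\newcommand\Z{\mathbf Z}
\newcommand\EE{\mathbb E}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\dv{\operatorname{div}}
\newcommand\tg{\widetilde g}
\newcommand\tZ{\widetilde Z}
\newcommand\tE{\widetilde E}
\newcommand\ras{\rho_{\rm as}}
\newcommand\Eas{E_{\rm as}}
\newcommand\nrm[1]{|\!|\!|#1|\!|\!|_p}

\title[Uniform relaxation for Vlasov-Poisson-Fokker-Planck equations]{Uniform relaxation of large solutions to Vlasov-Poisson-Fokker-Planck equations: from low fields to the quasineutral limit}
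\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the repulsive Vlasov-Poisson-Fokker-Planck system on a torus of any dimension $d\ge2$, with an inhomogeneous background, when the mean free path $\tau\le1$ and the Debye length $\delta$ may both be small. For arbitrary data in a ball of a weighted $L^p$ space we prove global well-posedness, bounds that are uniform in time and in both parameters, and exponential relaxation at a rate of the optimal order $\tau(1+\delta^{-2})$. The only constraint is $\delta^2\gtrsim\tau^{2-d/p}$, whereas earlier large-data results required $\delta$ to be large. For $p$ large, the new range contains the high-field scaling $\delta^2=\tau$ and any prescribed scaling $\delta=\tau^a$ with $a<1$. The constraint is optimal: below it the density undergoes unbounded transient growth. We also justify the high-field and quasineutral limits for rough ill-prepared data, strongly and uniformly in time. The proofs combine an $L^p$ estimate in a self-consistent moving frame with a nonlinear logarithmic Sobolev inequality that captures screening.
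\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge2$ and $\T^d=\R^d/\Z^d$. Charged particles that repel each other, move across a fixed neutralizing background and are kept in contact with a heat bath are described by a probability density $f(t,x,v)$ on $\T^d\times\R^d$. It solves the Vlasov-Poisson-Fokker-Planck system
\begin{equation}\label{VPFP}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=\tau^{-1}\cL f,\qquad \cL f=\dv_v(vf+\nabla_vf),\\
&E=-\nabla\phi,\qquad -\delta^2\Delta\phi=\rho-\rho_*,\qquad \rho=\int_{\R^d}f\dd v,
\end{aligned}\right.
\end{equation}
with $f(0)=f_0$. Here $\tau$ is the mean free path and $\delta$ the Debye length. Throughout, the background $\rho_*$ is a Lipschitz probability density with $0<m\le\rho_*\le\overline m$.

The steady state is $f_\infty=\rho_\infty M$, where $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ and
\begin{equation}\label{PB}
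\rho_\infty=e^{-\phi_\infty},\qquad -\delta^2\Delta\phi_\infty=\rho_\infty-\rho_*,\qquad E_\infty=-\nabla\phi_\infty .
\end{equation}
We measure the distance to it by the free energy, and the size of data by a weighted norm:
\[
H(f)=\iint f\log\frac f{f_\infty}+\frac{\delta^2}2\int|E-E_\infty|^2,
\qquad
\nrm f=\Big(\iint\Big|\frac fM\Big|^pM\Big)^{1/p}.
\]
We want to know whether solutions remain bounded, and how fast they relax, uniformly over balls of initial data and over the parameters.

Convergence to equilibrium without a rate is due to Bouchut and Dolbeault \cite{BD}, in a confined setting. In several dimensions, rates have been obtained under two kinds of smallness. The first is closeness to equilibrium. Hwang and Jang \cite{HJ} treated small smooth perturbations. Addala, Dolbeault, Li and Tayeb \cite{ADLT} treated the linearized system, and Gervais and Herda \cite{GH} proved local stability for every fixed $\delta$. Jin and Zhu \cite{JZ} allowed $\delta$ to vanish with $\tau$, for perturbations that vanish as well.

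The second kind of smallness is weak coupling, as in H\'erau and Thomann \cite{HT}. The work closest to ours, by Herda and Rodrigues \cite{HR}, makes it quantitative. For $d=p=2$, $\tau\lesssim1$ and $\nrm{f_0}\le R_0$, they prove decay at rate $\tau$, and a diffusive limit that is uniform in time, provided that
\begin{equation}\label{old}
\delta^2\ge KR_0 .
\end{equation}
They leave open whether such constraints are optimal and what could produce transient growth without them. They also ask what happens between this low-field regime and the high-field one, which in the normalization \eqref{VPFP} is $\delta^2=\tau$.

For large data and strong coupling, the singular limits have been justified locally in time. The diffusive limit at fixed $\delta$ is studied in \cite{PS,Go,EM}. Blaustein \cite{Bl} obtained strong convergence with rates in any dimension, up to diffusive times of order $|\log\tau|$. The high-field limit was established in dimension one by Nieto, Poupaud and Soler \cite{NPS}, and in higher dimension by Goudon, Nieto, Poupaud and Soler \cite{GNPS}. Choi and Jung \cite{CJ} recently gave quantitative versions, by comparison with a sufficiently regular solution of the limit equation.

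\subsection*{Main results}

We fix once and for all an exponent
\[
2\le p<\infty,\qquad p>\tfrac{3d}4 .
\]
By a solution we mean a distributional solution, narrowly continuous in time with values in probability densities, with locally bounded kinetic energy, and such that $\|E(t)\|_{L^\infty}+t\|\nabla E(t)\|_{L^\infty}$ is locally integrable on $[0,\infty)$.

\begin{theorem}[Uniform bounds and relaxation]\label{t:main}
There are positive constants $K,C,c$, depending only on $d$, $p$ and $\rho_*$, with the following property. Let $R_0\ge1$, $\tau\le1$ and
\begin{equation}\label{constraint}
\delta^2\ \ge\ K\,R_0\,\tau^{2-d/p},
\end{equation}
and set $\lambda=\tau(1+\delta^{-2})$. Then every probability density $f_0$ with $\nrm{f_0}\le R_0$ generates a unique global solution of \eqref{VPFP}, and the following holds for all $t\ge0$.
\begin{itemize}
\item[\bf(i)] For some Lipschitz velocity field $U(t,x)$,
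\[
\|\rho(t)\|_{L^p}\le\nrm{f(t,x,v+U(t,x))}\le C\big(1+R_0\,e^{-c\tau t/\delta^2}\big).
\]
\item[\bf(ii)] The free energy satisfies $H(f(t))\le C\,e^{-c\lambda t}H(f_0)$.
\item[\bf(iii)] With a constant $C_0$ that depends also on $R_0$,
\[
\|\rho(t)-\rho_\infty\|_{L^1}\le C_0\,e^{-c\lambda t},\qquad
\|f(t)-f_\infty\|_{L^1}\le C_0\,(1+\tau\delta^{-2})\,e^{-c\lambda t}.
\]
\end{itemize}
\end{theorem}

For $d=p=2$, condition \eqref{old} is thus replaced with $\delta^2\ge KR_0\tau$. When $p>d$, the high-field scaling is admissible for every $R_0$ once $\tau$ is small. When $f_0/M$ is bounded, so is every scaling $\delta=\tau^a$ with $a<1$. Data may contain vacuum and need not be close to neutral, so that $H(f_0)$ is in general of order $\delta^{-2}$. For this reason (iii) does not follow from (ii). The shift $U$ accounts for the mean velocity, which is of order $\tau/\delta^2$ and may be very large. In dimension $d\ge4$, where the global theory of \cite{De,Bo} is not available, global existence is part of the conclusion.

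\begin{theorem}[Optimality of the constraint]\label{t:growth}
Let $\rho_*\equiv1$. For every $N>0$ there is $c_N>0$ such that, whenever $\tau\le1$ and $\delta^2\le c_N\,\tau^{2-d/p}$, one can find a smooth probability density $f_0$ with $\nrm{f_0}\le2$ whose smooth solution either breaks down in finite time or satisfies $\sup_t\|\rho(t)\|_{L^p}\ge N$.
\end{theorem}

In dimension two smooth solutions are global, so the second alternative holds. The mechanism is a Coulomb explosion that is too fast for friction, in which inner shells of charge catch up with outer ones.

To interpret these statements, think of a density mode as an oscillator
\[
X''+\tau^{-1}X'+(1+\delta^{-2})X=0 .
\]
It is overdamped when $\tau\ll\min(1,\delta)$, and then it relaxes at rate $\lambda$. Averaged over one mean free path, a density of norm $R_0$ in $L^p$ is at most of order $R_0\tau^{-d/p}$. Hence \eqref{constraint} says that plasma oscillations are overdamped even at the largest density that the data can have at that scale.

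Our last result describes the dynamics as $\delta\to0$, on the time scale $\delta^2/\tau$. The limit equation is
\begin{equation}\label{limit}
\partial_s\ras+\dv(\ras\Eas)=0,\qquad \Eas=\nabla\Delta^{-1}(\ras-\rho_*),\qquad \ras(0)=\rho_0:=\int f_0\dd v .
\end{equation}

\begin{theorem}[High-field and quasineutral limits; $\delta\to0$]\label{t:limit}
Fix $f_0$ as in Theorem~\ref{t:main}, and consider a sequence of parameters with $\tau\le1$, \eqref{constraint} and $\delta\to0$. Along a subsequence, there is a solution $\ras\in L^\infty(\R_+;L^p)\cap C(\R_+;L^1)$ of \eqref{limit} such that
\[
\sup_{s\ge0}\big\|\rho(\delta^2s/\tau)-\ras(s)\big\|_{L^r}\longrightarrow0\qquad\text{for all }1\le r<p .
\]
If moreover $\tau/\delta^2\to\gamma\in[0,\infty)$, then for all $s_0>0$
\[
\sup_{s\ge s_0}\big\|f(\delta^2s/\tau)-\ras(s)\,M(v-\gamma\Eas(s))\big\|_{L^1}\longrightarrow0 .
\]
If $\rho_0$ is bounded, then $\ras$ is the unique bounded solution of \eqref{limit} and no extraction is needed.
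\end{theorem}

The case $\gamma>0$ is the high-field limit, and $\gamma=0$ covers all the intermediate regimes. The first assertion also applies when $\tau/\delta^2\to\infty$. Convergence is strong although \eqref{limit} has no diffusion and the data have no regularity. Since $\ras$ is continuous at $s=0$, the density does not move in times $o(1/\lambda)$. Thus the order of the rate in Theorem~\ref{t:main} cannot be improved as $\delta\to0$.

\subsection*{Perspectives}

\subsubsection*{Underdamped plasmas}
Theorem~\ref{t:growth} concerns uniform bounds. It does not exclude that the free energy decays at rate $\min(\tau^{-1},\tau(1+\delta^{-2}))$ for all parameters, for instance when $\tau$ is fixed and $\delta\to0$. We prove this only conditionally on a bound for $\delta^2\nabla E$, in Proposition~\ref{p:decay}.

\subsubsection*{Other classes of data}
We do not treat $p\le3d/4$, nor the scaling $\delta\sim\tau$ for smooth data. Unlike \cite{HR}, we assume that $\rho_*$ is positive, and we do not obtain decay or Lipschitz dependence in the norm of the data itself. Positivity is not used for Theorem~\ref{t:main}(i).

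\subsection*{Outline}
Section~\ref{s:strategy} fixes notation and explains the method. Section~\ref{s:LS} contains the static inequalities and Section~\ref{s:linear} the linear estimates. Section~\ref{s:decay} proves the conditional decay of the free energy. Theorem~\ref{t:main}(i)--(ii) is proved in Section~\ref{s:bounds}, part (iii) and Theorem~\ref{t:limit} in Section~\ref{s:limit}, and Theorem~\ref{t:growth} in Section~\ref{s:growth}.

\section{Strategy}\label{s:strategy}

Constants $C,c>0$ depend only on $d,p,m,\overline m$ and the Lipschitz constant of $\rho_*$. Constants $C_0$ may depend also on $R_0$. We write $\|\cdot\|_r$ for the $L^r$ norm.

Call the data \emph{regular} if $\rho_*$ is smooth and $f_0/M$ is smooth, bounded with all its derivatives and bounded away from zero. By the classical local theory (see \cite{De,VO}; the periodic case is identical), such data generate a smooth solution that can be continued as long as $\nabla E$ is bounded. By the maximum principle, $M/f$, $f/M$ and the derivatives of $f/M$ are bounded by exponentials of $|v|$, locally uniformly in time. This justifies the computations below. General data are reached by approximation.

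\subsection*{Collision units}
Set $\eps=\tau^2/\delta^2$, $L=1/\tau$, $\T^d_L=\R^d/L\Z^d$, and
\[
F(t,x,v)=\eps f(\tau t,\tau x,v),\quad n=\int F\dd v,\quad n_*(x)=\eps\rho_*(\tau x),\quad \cE(t,x)=\tau E(\tau t,\tau x).
\]
Then \eqref{VPFP} becomes, on $\T^d_L$,
\begin{equation}\label{scaled}
\partial_tF+v\cdot\nabla_xF+\cE\cdot\nabla_vF=\cL F,\qquad \cE=\nabla\Delta^{-1}(n-n_*).
\end{equation}
The norm of $F(0)$ is at most
\[
\kappa:=\eps L^{d/p}R_0\ \ge\eps,
\]
and \eqref{constraint} reads $\kappa\le1/K$. The density is now small, but the problem is not perturbative. The field $\cE$ may be very large, and the nonlinearity acts at leading order over times $1/\eps$.

\subsection*{A moving frame}
Let $\eta$ be the probability density on $\R^d$ proportional to $e^{-|x|}$, and let $\cE^\sharp=\cE-\eta*\cE$. Define $U$ by
\begin{equation}\label{frame}
D_tU+U=\eta*\cE,\qquad U(0)=0,\qquad D_t=\partial_t+U\cdot\nabla_x .
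\end{equation}
Put $A=\nabla U$ and $a=\dv U$. Then $g(t,x,w)=F(t,x,w+U(t,x))$ solves
\begin{equation}\label{moving}
\partial_tg+(U+w)\cdot\nabla_xg+(\cE^\sharp-Aw)\cdot\nabla_wg=\cL g,
\end{equation}
while
\begin{equation}\label{riccati}
D_tA+A+A^2=\eta*\nabla\cE,\qquad D_ta+a=\eta*(n-n_*)-\operatorname{tr}A^2 .
\end{equation}
Velocity fields of this kind are familiar for particles with small inertia \cite{Ma,Ja}, and the Riccati equation underlies critical thresholds for Euler-Poisson systems \cite{ELT}.

We estimate the norm $\nrm{\cdot}$ of Poupaud and Soler \cite{PS} in this frame. The large field has disappeared from the force in \eqref{moving}, and the only contribution that is linear in the force comes from $a$. By \eqref{riccati}, the main part of $a$ is an average of the density over the recent past, with a favorable sign. A heat kernel bound shows that this average controls the present density. We thus recover at the kinetic level the dissipation $\int n^{p+1}$ that repulsion provides for \eqref{limit}, and it absorbs all the quadratic errors.

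The resulting Lipschitz bound on $\cE$ lets us control the full Fisher information by the dissipation of $H$. A static inequality then gives the rate $\lambda$. Finally, an entropy balance in the moving frame upgrades weak convergence to strong convergence.

\section{The Poisson-Boltzmann equation and screening}\label{s:LS}

For $\beta>0$ and positive Lipschitz functions $b,r$ on $\T^d$, the equation $-\beta\Delta u=be^{-u}-r$ has constant sub- and supersolutions. It therefore has a unique solution, of class $C^2$.

\begin{lemma}\label{l:PB}
We have $m\le\rho_\infty\le\overline m$, $\|E_\infty\|_2\le C$ and $\|\rho_\infty-\rho_*\|_2\le C\delta$.
\end{lemma}

\begin{proof}
The first claim is the maximum principle. For the others, multiply \eqref{PB} by $\rho_\infty-\rho_*$ to get $\|\rho_\infty-\rho_*\|_2^2+\delta^2\int\rho_\infty|E_\infty|^2=\delta^2\int E_\infty\cdot\nabla\rho_*$.
\end{proof}

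The next lemma is a Polyak-\L ojasiewicz inequality for the Coulomb energy with a uniform background. Inequalities of this type, for nearly uniform backgrounds, are due to Chodron de Courcel and Rosenzweig \cite{CR}. We include a proof of the form that we need.

\begin{lemma}\label{l:PL}
If $\nu\ge0$ is continuous with mean $m$ and $-\Delta\psi=\nu-m$, then $\int\nu|\nabla\psi|^2\ge\frac m3\int|\nabla\psi|^2$.
\end{lemma}

\begin{proof}
We may assume that $m=1$ and that $\nu$ is smooth and positive. Fix $\beta>0$, and for $\theta\in(0,1]$ solve
\[
-\Delta\psi_\theta=\nu_\theta-\theta,\qquad \nu_\theta=\nu\,e^{(\psi-\psi_\theta)/\beta}.
\]
Then $\psi_1=\psi$. By the implicit function theorem $\psi_\theta$ is smooth in $\theta$, and $(-\Delta+\nu_\theta/\beta)\dot\psi_\theta=-1$. Hence $\dot\psi_\theta\le0$. We use first $\dot\nu_\theta=1-\Delta\dot\psi_\theta$, then Bochner's formula, then $\nu_\theta\dot\psi_\theta=-\beta\dot\nu_\theta$ and $\int(\nu_\theta-\theta)=0$:
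\begin{align*}
\frac{\mathrm d}{\mathrm d\theta}\int\nu_\theta|\nabla\psi_\theta|^2
&=\|\nabla\psi_\theta\|_2^2-\int\dot\psi_\theta\big[\Delta|\nabla\psi_\theta|^2+2\dv(\nu_\theta\nabla\psi_\theta)\big]\\
&=\|\nabla\psi_\theta\|_2^2-2\int\dot\psi_\theta\big[|\nabla^2\psi_\theta|^2-\nu_\theta(\nu_\theta-\theta)\big]
\ \ge\ \|\nabla\psi_\theta\|_2^2-\beta\frac{\mathrm d}{\mathrm d\theta}\|\nu_\theta-\theta\|_2^2 .
\end{align*}
On the other hand,
\[
\int\nabla(\psi_\theta-\theta\psi)\cdot\nabla(\psi_\theta-\psi)=-\beta\int(\nu_\theta-\theta\nu)\log\frac{\nu_\theta}{\theta\nu}\le0 .
\]
By the Cauchy-Schwarz inequality, $(\|\nabla\psi_\theta\|_2-\theta\|\nabla\psi\|_2)(\|\nabla\psi_\theta\|_2-\|\nabla\psi\|_2)\le0$, so that $\|\nabla\psi_\theta\|_2\ge\theta\|\nabla\psi\|_2$. Integrating in $\theta$ gives $\int\nu|\nabla\psi|^2+\beta\|\nu-1\|_2^2\ge\frac13\|\nabla\psi\|_2^2$. Let $\beta\to0$.
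\end{proof}

We now allow an arbitrary background and include the entropy. The constant below depends neither on $\delta$ nor on any norm of $\rho$.

\begin{proposition}[Nonlinear logarithmic Sobolev inequality]\label{p:LS}
Let $\delta>0$, let $\rho$ be a positive $C^1$ probability density, and let $E=-\nabla\phi$ be its field. With $C=C(d,m,\overline m)$,
\[
\int\rho\log\frac\rho{\rho_\infty}+\frac{\delta^2}2\|E-E_\infty\|_2^2\ \le\ \frac{C\,\cI}{1+\delta^{-2}},
\qquad \cI:=\int\rho\,|\nabla\log\rho-E|^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1, A uniform background.} Let $\mu=\log\rho+\phi$ and solve $-\delta^2\Delta\varphi=\nu-m$ with $\nu=e^{\mu-\varphi}$. We have $-\delta^2\Delta\log(\rho/\nu)=\nu-\rho+\rho_*-m\ge\nu-\rho$. Looking at a minimum of $\rho/\nu$ shows that $\nu\le\rho$. Therefore
\[
\cI\ge\int\nu|\nabla\mu|^2=4\|\nabla\sqrt\nu\|_2^2+2\delta^{-2}\|\nu-m\|_2^2+\int\nu|\nabla\varphi|^2 .
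\]
Set $G=\|\sqrt\nu-\sqrt m\|_2^2+\delta^2\|\nabla\varphi\|_2^2$. As $\int\nu=m$, the first term of $G$ is at most twice the variance of $\sqrt\nu$. So Poincar\'e's inequality and the first two terms above give $G\le C\cI$. The last two terms and Lemma~\ref{l:PL} give $G\le C\delta^2\cI$. Thus $G\le C\cI/(1+\delta^{-2})$.

\emph{Step 2, Back to $\rho_*$.} Let $\Theta=\overline m/m$ and $b=\rho_\infty/m\in[1,\Theta]$. Define $z$ by $\rho=b\nu e^z$. Then $z\ge-\log\Theta$, $\nabla z=\nabla\varphi+E-E_\infty$, and
\[
-\delta^2\Delta z+b\nu(e^z-1)=(b-1)(m-\nu).
\]
Testing with $z$,
\[
S:=\delta^2\|\nabla z\|_2^2+\int b\nu(e^z-1)z\le\Theta\int|m-\nu||z| .
\]
Let $z_0=\log(1+4\Theta)$ and write $|z|=z_1+z_2$, with $z_1=\min(|z|,z_0)$ and $z_2=(z-z_0)_+$. By the equation for $\varphi$, we have $|\int(m-\nu)\Phi(z)|\le\sqrt{GS}$ for every $1$-Lipschitz function $\Phi$. Hence
\[
\int(\nu+m)z_1^2\le2\int\nu z_1^2+2z_0\sqrt{GS}\le C(S+G),\qquad
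\int(\nu+m)z_2\le\frac S{2\Theta}+\sqrt{GS}.
\]
Since $|m-\nu|\le|\sqrt m-\sqrt\nu|\sqrt{2(m+\nu)}$, we get $S\le\frac12S+C\sqrt{G(S+G)}$. So $S\le CG$, which bounds $\delta^2\|E-E_\infty\|_2^2$. It also bounds the entropy on $\{\rho\le4\overline m\}$, because on that set
\[
\rho\log\frac\rho{\rho_\infty}-\rho+\rho_\infty\le C(\sqrt\rho-\sqrt{\rho_\infty})^2\le C\nu(e^z-1)z+C(\sqrt\nu-\sqrt m)^2 .
\]

\emph{Step 3, Large densities.} Let $y=(\sqrt\rho-\sqrt{2\overline m})_+$. Restrict the integral defining $\cI$ to $\{y>0\}$ and expand the square:
\[
\cI\ge4\|\nabla y\|_2^2+2\delta^{-2}\int(\rho-2\overline m)_+(\rho-\rho_*).
\]
The function $y$ vanishes on at least half of the torus and $\|y\|_2\le1$. The Poincar\'e and Gagliardo-Nirenberg inequalities give $\int y^{2+4/d}\le C\|\nabla y\|_2^2$. Hence $\int_{\{\rho>4\overline m\}}(\rho^{1+2/d}+\delta^{-2}\rho^2)\le C\cI$, which bounds the rest of the entropy.
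\end{proof}

\section{Prescribed fields}\label{s:linear}

In this section $\cE$ is a given smooth periodic field on a time interval $[s,t]$ of length $\theta$. The first equation of \eqref{scaled} governs the law of
\begin{equation}\label{SDE}
\mathrm dX_r=V_r\dd r,\qquad \mathrm dV_r=(\cE(r,X_r)-V_r)\dd r+\sqrt2\dd W_r,
\end{equation}
where $W$ is a Brownian motion. The first lemma is an integration by parts formula of the type studied by Wang \cite{Wa}.

\begin{lemma}\label{l:shift}
Let $k(r)=(r-s)^2/\theta^2$ and
\[
\cN=\frac1{\sqrt2}\int_s^t\big(k''+k'-k\nabla\cE(r,X_r)\big)^{T}\dd W_r .
\]
For any initial law, on $\R^d\times\R^d$ or on $\T^d_L\times\R^d$, the variable $X_t$ has a density $P\in W^{1,1}$, and $\int P|\nabla\log P|^q\le\EE|\cN|^q$ for all $q\ge1$.
\end{lemma}

\begin{proof}
For $\xi\in\R^d$, the process $(X+k\xi,V+k'\xi)$ has the same initial value as $(X,V)$. It solves \eqref{SDE} once the bounded drift
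\[
u=2^{-1/2}\big[(k''+k')\xi+\cE(r,X)-\cE(r,X+k\xi)\big]
\]
is added to $\mathrm dW$. By Girsanov's theorem, $\EE\big[\Phi(X_t+\xi)\exp(-\int u\cdot\mathrm dW-\frac12\int|u|^2)\big]=\EE\Phi(X_t)$ for $\Phi\in C^1_b$. Differentiating at $\xi=0$ gives $\EE\nabla\Phi(X_t)=\EE[\Phi(X_t)\cN]$. Thus the law of $X_t$ has a density with $\nabla P=-P\,\EE[\cN\,|\,X_t=\cdot\,]$, and Jensen's inequality concludes.
\end{proof}

\begin{lemma}\label{l:kernel}
Assume that $\theta\le1$ and $\theta^2\|\nabla\cE\|_\infty\le1$. Let \eqref{SDE} start from a point of $\R^{2d}$, let $\overline X$ be the trajectory without noise, and set $\ell=\theta^{3/2}$. Then on each ball $\mathcal B$ of center $x$ and radius $\ell$,
\[
\sup_{\mathcal B}P+\ell^{1/2}[P]_{C^{1/2}(\mathcal B)}\le C\ell^{-d}\exp\big(-c|x-\overline X_t|^2/\ell^2\big).
\]
\end{lemma}

\begin{proof}
Duhamel's formula gives
\[
\sup|X-\overline X|\le\tfrac12\sup|X-\overline X|+\sqrt2\,\theta\sup|W-W_s| .
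\]
So $(X_t-\overline X_t)/\ell$ has Gaussian tails. The integrand of $\cN$ is bounded by $C\theta^{-2}$, hence $\EE|\cN|^{4d}\le C\ell^{-4d}$. By Lemma~\ref{l:shift} and the Cauchy-Schwarz inequality, $u=P^{1/(2d)}$ satisfies
\[
\int_{\mathcal B}\big(u^{2d}+\ell^{2d}|\nabla u|^{2d}\big)\le C\,\mathbb P(X_t\in\mathcal B)^{1/2}\le C\exp\big(-c|x-\overline X_t|^2/\ell^2\big).
\]
It remains to apply Morrey's embedding $W^{1,2d}\subset C^{1/2}$ on $\mathcal B$.
\end{proof}

We shall also use two elliptic estimates on $\T_L^d$, whose constants are independent of $L$ by scaling. For $1<r<\infty$ and $\ell>0$,
\begin{equation}\label{elliptic}
\|\nabla^2\Delta^{-1}u\|_r\le C_r\|u\|_r,\qquad
\|\nabla^2\Delta^{-1}u\|_\infty\le C\big(\ell^{1/2}[u]_{C^{1/2}}+\ell^{-d/p}\|u\|_p\big).
\end{equation}
The first is the Calder\'on-Zygmund inequality. For the second, integrate in $\sigma$ the bound $\|\nabla^2e^{\sigma\Delta}u\|_\infty\le C\min(\sigma^{-3/4}[u]_{C^{1/2}},\sigma^{-1-d/(2p)}\|u\|_p)$, splitting at $\sigma=\ell^2$.

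\section{Decay of the free energy}\label{s:decay}

Here we use the original units, and $\tau,\delta>0$ are arbitrary. Set
\[
\Xi_v=\nabla_vf+vf,\qquad \Xi_x=\nabla_xf-Ef,\qquad I_v=\iint\frac{|\Xi_v|^2}f,\qquad I_x=\iint\frac{|\Xi_x|^2}f .
\]
Writing $H(t)=H(f(t))$, we have the classical identity $H'=-I_v/\tau$. The next proof is a variant of the hypoelliptic estimates of H\'erau and Villani \cite{He,Vi}; see \cite{CLRW} for smooth mean-field forces.

\begin{proposition}\label{p:decay}
Suppose that a solution with regular data satisfies $\|\rho\|_\infty+\delta^2\|\nabla E\|_\infty\le\Lambda$ for $t\ge t_0$. Then for $t\ge t_0$
\[
H(t)\le Ce^{-c(t-t_0)/T_\Lambda}H(t_0),\qquad T_\Lambda=\tau+\frac{\delta^2+\Lambda\tau^2}{\tau(1+\delta^2)} .
\]
\end{proposition}

\begin{proof}
Let $\cP=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v-\tau^{-1}\cL$. Since $\nabla E$ is symmetric,
\[
\cP\Xi_v=-\Xi_x-\tau^{-1}\Xi_v,\qquad \cP\Xi_x=-\nabla E\,\Xi_v-f\,\partial_tE .
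\]
For a function $k$ of time, $\Xi=k\Xi_x+k'\Xi_v$ therefore satisfies
\[
\cP\Xi=(k''-\tau^{-1}k'-k\nabla E)\,\Xi_v-kf\,\partial_tE .
\]
Moreover $\cP(|\Xi|^2/f)=2\,\Xi\cdot\cP\Xi/f-2\tau^{-1}f|\nabla_v(\Xi/f)|^2$, so that
\[
\frac{\mathrm d}{\mathrm dt}\|\Xi/\sqrt f\|_2\le\|\cP\Xi/\sqrt f\|_2 .
\]
We have $\partial_tE=-\delta^{-2}\nabla\Delta^{-1}\dv j$ with $j=\int\Xi_v\dd v$. Hence $\|\sqrt\rho\,\partial_tE\|_2\le\Lambda\delta^{-2}\sqrt{I_v}$.

Define $\theta$ by $\theta^{-2}=\tau^{-2}+\Lambda\delta^{-2}$, and let $t\ge t_0+\theta$. Take for $k$ the two cubic polynomials for which $(k,\theta k')$ equals $(0,0)$ at time $t-\theta$, and $(1,0)$ or $(0,1)$ at time $t$. In both cases $\|\cP\Xi/\sqrt f\|_2\le C\theta^{-2}\sqrt{I_v}$ on $[t-\theta,t]$. We obtain
\[
I_x(t)+\theta^{-2}I_v(t)\le C\theta^{-3}\int_{t-\theta}^tI_v=C\tau\theta^{-3}\big(H(t-\theta)-H(t)\big).
\]
Now $\iint f\log(f/\rho M)\le\frac12I_v$ by the Gaussian logarithmic Sobolev inequality, and $\cI\le I_x$ by the Cauchy-Schwarz inequality. So Proposition~\ref{p:LS} gives
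\[
H(t)\le\tfrac12I_v(t)+\frac{CI_x(t)}{1+\delta^{-2}}\le\frac{CT_\Lambda}\theta\big(H(t-\theta)-H(t)\big).
\]
We conclude by iteration, since $\theta\le T_\Lambda$ and $H$ is nonincreasing.
\end{proof}

\section{The overdamped regime}\label{s:bounds}

We return to collision units and to the moving frame. Set $h=g/M$, $z=h^{p/2}$, and
\[
q=\int z^2M\dd w,\qquad \mathsf d=\int|\nabla_wz|^2M\dd w,\qquad Y=\int_{\T^d_L}q,\qquad \cD=\int_{\T^d_L}\mathsf d .
\]
At each point $x$,
\begin{equation}\label{gauss}
n^p\le q\le C(n^p+\mathsf d),\qquad \int|w|^2z^2M\dd w\le2d\,q+4\mathsf d .
\end{equation}
The lower bound on $q$ is Jensen's inequality. For the upper bound, the Gaussian Poincar\'e inequality and interpolation give $q\le\mathsf d+(\int zM)^2\le\mathsf d+n^{p/(p-1)}q^{(p-2)/(p-1)}$, and Young's inequality applies. The last bound follows from $\int|w|^2z^2M=d\,q+2\int z\,w\cdot\nabla_wz\,M$.

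Let $\bar t=\min(t,1)$ and $\alpha=3d/(2p)<2$.

\begin{proposition}\label{p:bounds}
If $\kappa$ is small enough, solutions with regular data are global, so is $U$, and for all $t>0$
\[
Y(t)\le C\big(\kappa^pe^{-\eps t}+\eps^pL^d\big),\qquad \|n(t)\|_\infty+\|\nabla\cE(t)\|_\infty\le C\kappa\,\bar t^{-\alpha}.
\]
\end{proposition}

\begin{proof}
Let $\kappa_1>\kappa$ be a small number, to be fixed in Step 4. Until then constants are independent of it. Let $[0,T)$ be the largest interval on which $F$ and $U$ are smooth and
\begin{equation}\label{boot}
Y(t)^{1/p}+\bar t^{\alpha}\big(\|n(t)\|_\infty+\|\nabla\cE(t)\|_\infty\big)\le\kappa_1 .
\end{equation}
We work on this interval. Note that $\|n_*\|_r\le C\kappa$ for all $r\in[p,\infty]$.

\smallskip
\emph{Step 1, The frame.} Let $\chi_{s,t}(x)$ be the position at time $s$ of the trajectory of $U$ that passes through $x$ at time $t$. Since $|\nabla\eta|=\eta$, equation \eqref{riccati} and its gradient give
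\[
(D_t+1-3|A|)\big(|A|+|\nabla A|\big)\le2\,\eta*|\nabla\cE| .
\]
By \eqref{elliptic}, the right-hand side is at most $C\|n-n_*\|_p\le C\kappa_1$. By continuity $|A|$ stays below $1/6$, and
\begin{equation}\label{B}
|A|+|\nabla A|\le B(t,x):=2\int_0^te^{-(t-s)/2}(\eta*|\nabla\cE|)(s,\chi_{s,t}x)\dd s\le C\kappa_1 .
\end{equation}
In particular, the Lipschitz constants and the Jacobians of $\chi_{s,t}$ and of its inverse are at most $e^{C\kappa_1|t-s|}$. The equation for $a$ then yields
\begin{equation}\label{aplus}
a\ge a_0-C\eps-C\kappa_1B,\qquad a_0(t,x):=\int_0^te^{-(t-s)}(\eta*n)(s,\chi_{s,t}x)\dd s\ge0 .
\end{equation}

We have $\|\cE^\sharp\|_r\le C\|\nabla\cE\|_r$ for all $r\in[1,\infty]$. If $r>d$ and $p\le r<\infty$, Morrey's inequality and interpolation also give
\begin{equation}\label{sharp}
\|\cE^\sharp\|_\infty\le C\|\nabla\cE\|_r\le C\kappa_1\bar t^{-\alpha'},\qquad \alpha'=\alpha(1-p/r).
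\end{equation}
Since $p>3d/4$, we may fix $r$ so that $\alpha'<1/2$.

\smallskip
\emph{Step 2, The energy inequality.} The vector field in \eqref{moving} is divergence-free in $(x,w)$. Hence
\begin{align*}
\frac{Y'}{p-1}+\frac4p\cD&=\iint w\cdot(\cE^\sharp-Aw)z^2M\\
&=-\int a\,q+2\iint z\,(\cE^\sharp-Aw)\cdot\nabla_wz\,M .
\end{align*}
By Young's inequality, \eqref{gauss} and the smallness of $A$,
\begin{equation}\label{energy}
\frac{Y'}{p-1}+\frac2p\cD\le-\int a\,q+C\int\big(|A|^2+|\cE^\sharp|^2\big)q .
\end{equation}
With \eqref{sharp} this gives $Y'\le C\bar t^{-2\alpha'}Y$. Therefore $Y(t)\le C\kappa^p$ for $t\le1$.

\smallskip
\emph{Step 3, Smoothing.} Let $\theta\in[\bar t/4,\bar t/2]$, $s=t-\theta$ and $\ell=\theta^{3/2}$. By \eqref{boot}, $\theta^2\|\nabla\cE\|_\infty\le\kappa_1$ on $[s,t]$. Start \eqref{SDE} from $(y,U(s,y)+w)$ at time $s$. Denote by $P_{y,w}$ the density of $X_t$ and by $\overline X(y,w)$ the final position without noise. Then
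\[
n(t,x)=\iint_{\R^{2d}}P_{y,w}(x)\,g(s,y,w)\dd y\dd w .
\]
The variational equation gives $|\partial_y\overline X-\mathrm{Id}|\le C\kappa_1\le\frac12$. So $|x-\overline X(y,w)|\ge\frac12|y-y_0|$ for some $y_0=y_0(x,w)$. Lemma~\ref{l:kernel} and H\"older's inequality in $y$ give
\[
\|n(t)\|_\infty+\ell^{1/2}[n(t)]_{C^{1/2}}\le C\ell^{-d/p}\int\|g(s,\cdot,w)\|_p\dd w\le C\theta^{-\alpha}Y(s)^{1/p}.
\]
Together with \eqref{elliptic}, this proves
\begin{equation}\label{smooth}
\bar t^\alpha\big(\|n(t)\|_\infty+\|\nabla\cE(t)\|_\infty\big)\le C\kappa+C\sup_{[0,t]}Y^{1/p}.
\end{equation}

Now let $t\ge1$. Trajectories of $U$ solve $\ddot\chi+\dot\chi=(\cE-\cE^\sharp)(\chi)$, so $|\overline X(y,w)-\chi_{t,s}y|\le2|w|+1$. Also $|x-\chi_{t,s}y|\ge\frac12|\chi_{s,t}x-y|$. Lemma~\ref{l:kernel} thus gives
\[
P_{y,w}(x)\le Ce^{-2|x-\overline X(y,w)|}\le Ce^{4|w|}\,\eta(\chi_{s,t}x-y).
\]
By H\"older's inequality $\int e^{8|w|}g\dd w\le Cq^{1/p}$. The Cauchy-Schwarz inequality in $(y,w)$ therefore yields
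\[
n(t,x)\le C\big[(\eta*n)\,(\eta*q^{1/p})\big]^{1/2}(s,\chi_{s,t}x).
\]
Integrating over $s\in[t-\frac12,t-\frac14]$, we reach the key inequality
\begin{equation}\label{key}
n^2\le C\,a_0\,b,\qquad b(t,x):=\int_{t-1/2}^{t-1/4}(\eta*q^{1/p})(s,\chi_{s,t}x)\dd s\qquad(t\ge1).
\end{equation}

\smallskip
\emph{Step 4, Repulsion absorbs the errors.} Define
\[
Z(t)=\begin{cases}\kappa^{p+1},&t<1,\\ \|n(t)\|_{p+1}^{p+1}+\cD(t)+\eps^{p+1}L^d,&t\ge1,\end{cases}
\qquad \tZ(t)=\int_0^te^{-(t-s)/4}Z(s)\dd s .
\]
We claim that $\|\eta*|\nabla\cE|\|_{p+1}^{p+1}+\|\eta*q^{1/p}\|_{p+1}^{p+1}\le CZ$. Convolution with $\eta$ maps $L^p(\T^d_L)$ to $L^{p+1}(\T^d_L)$ uniformly in $L\ge1$, so for $t<1$ the claim follows from Step 2. For $t\ge1$, the first term is bounded through \eqref{elliptic}. For the second, \eqref{gauss} gives $q^{1/p}\le Cn+C\min(q,\mathsf d)^{1/p}$, and the last function contributes at most $C\min(Y,\cD)^{1+1/p}\le C\cD$.

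Using the bound on Jacobians, we deduce that for $t\ge1$
\begin{equation}\label{ZZ}
\|B\|_{p+1}^{p+1}+\|b\|_{p+1}^{p+1}\le C\tZ,\qquad \|\nabla\cE\|_{p+1}^{p+1}+\|\cE^\sharp\|_{p+1}^{p+1}\le CZ .
\end{equation}
By \eqref{key},
\[
\|n\|_{p+1}^{p+1}\le C\Big(\int a_0n^p\Big)^{1/2}\Big(\int b\,n^p\Big)^{1/2}\le C\Big(\int a_0q\Big)^{1/2}(Z+\tZ)^{1/2}.
\]
Hence
\[
\int a_0q\ge c\sqrt{\kappa_1}\,\|n\|_{p+1}^{p+1}-\kappa_1(Z+\tZ).
\]
By \eqref{B} and \eqref{aplus}, the other terms on the right of \eqref{energy}, and also $\eps Y$, are bounded by
\begin{align*}
C\int\big(\eps+\kappa_1B+\kappa_1|\cE^\sharp|\big)q
&\le C\kappa_1\cD+C\int\big(\eps+\kappa_1B+\kappa_1|\cE^\sharp|\big)n^p\\
&\le C\kappa_1(Z+\tZ)+C\kappa_1^{-p}\eps^{p+1}L^d .
\end{align*}
Altogether, for $t\ge1$,
\[
Y'+\eps Y+c\sqrt{\kappa_1}\,Z\le C\kappa_1(Z+\tZ)+C\kappa_1^{-p}\eps^{p+1}L^d .
\]
Multiply by $e^{\eps t}$ and integrate from $1$. Since $\eps\le\frac18$, we have $\int_0^te^{\eps s}\tZ\dd s\le8\int_0^te^{\eps s}Z\dd s$. We now fix $\kappa_1$ so small that the term of order $\sqrt{\kappa_1}$ absorbs those of order $\kappa_1$. Together with Step 2, this gives for all $t<T$
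\begin{equation}\label{final}
Y(t)+\int_0^te^{-\eps(t-s)}(Z+\tZ)(s)\dd s\le C\big(\kappa^pe^{-\eps t}+\eps^pL^d\big).
\end{equation}

As $\eps^pL^d\le\kappa^p$, estimates \eqref{smooth} and \eqref{final} bound the left-hand side of \eqref{boot} by $C\kappa$. This is less than $\kappa_1/2$ when $\kappa$ is small. If $T$ were finite, the bounds on $\nabla\cE$ and $\nabla U$ would allow us to continue $F$, $U$ and \eqref{boot} beyond $T$. Hence $T=\infty$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:main}, except for (iii).}
For regular data, (i) is the first estimate of Proposition~\ref{p:bounds} in the original units. When $K$ is large, the second estimate shows that Proposition~\ref{p:decay} applies with $t_0=\tau$ and $\Lambda=1/\eps$. Then $T_\Lambda=\tau+2/\lambda\le4/\lambda$, which proves (ii).

For general data, fix $\tau$ and $\delta$. Approximate $f_0$ by regular data in the norm $\nrm\cdot$, and mollify $\rho_*$. The equilibria converge uniformly and the initial free energies converge. The approximate solutions and their densities are bounded in $L^p$, with bounded kinetic energy. By the Aubin-Lions lemma, along a subsequence the solutions converge weakly and the fields converge strongly in $L^2$, locally uniformly in time. The fields $U$ are equi-Lipschitz and converge as well. The limit solves \eqref{VPFP}, and all bounds persist by lower semicontinuity. It is a solution in our sense, by \eqref{sharp} and because $\alpha<2$.

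For uniqueness, consider two solutions. By the superposition principle \cite{Tr}, each is the law of a solution of \eqref{SDE} with its own field $\cE_i$. Suppose first that both processes have the same initial value and the same noise, and let $D(t)^2=\EE|X^1_t-X^2_t|^2$. Then $D(t)/t$ is locally bounded. Loeper's inequality \cite{Lo} states that $\|\nabla\Delta^{-1}(\rho_1-\rho_2)\|_2\le\max_i\|\rho_i\|_\infty^{1/2}W_2(\rho_1,\rho_2)$. It yields
\[
\frac{D(t)}t\le\int_0^ts\,\Big(\|\nabla\cE_1(s)\|_\infty+\max_i\|n_i(s)\|_\infty\Big)\frac{D(s)}s\dd s .
\]
The weight is integrable, since $n_i=n_*+\dv\cE_i$, so $D=0$ by Gr\"onwall's lemma. With $\cE_1=\cE_2$, the same computation gives pathwise uniqueness for \eqref{SDE}. By the Yamada-Watanabe theorem, the coupling just used therefore exists. \qed

\section{Asymptotic models in the quasineutral regime}\label{s:limit}

When $\delta\ge1$ we have $H(f_0)\le C_0$, and Theorem~\ref{t:main}(iii) follows from (ii) and Pinsker's inequality. From now on $\delta\le1$. Then $\eps\le\lambda\tau\le2\eps$, $H(f_0)\le C_0\delta^{-2}$, and $\eps\le\tau^{d/p}\le\delta^{d/p}$.

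\subsection{Entropy balance in the moving frame}

We consider regular data and keep collision units for time and for derivatives. Integrals and norms in $x$ are now normalized by the volume, so that they agree with those on $\T^d$. Write $\rho=n/\eps$, $\tg=g/\eps$ and $\sigma=\rho-\rho_*$.

By Theorem~\ref{t:main}(i), \eqref{elliptic} and \eqref{B},
\begin{equation}\label{L2}
\nrm{\tg}\le C_0,\qquad \|\nabla\cE\|_2+\|\cE^\sharp\|_2+\|B\|_2\le C_0\eps .
\end{equation}
By Theorem~\ref{t:main}(ii), Lemma~\ref{l:PB} and Duhamel's formula for \eqref{frame},
\begin{equation}\label{weak}
\|\sigma\|_{H^{-1}(\T^d)}+\frac{\delta^2}\tau\|U\|_2\le C_0\big(e^{-c\eps t}+\delta^2\big).
\end{equation}
Set $\cS=\iint\tg\log(\tg/M)$ and $I=\iint|\nabla_w\tg+w\tg|^2/\tg$.

\begin{lemma}\label{l:entropy}
If $1\le t_1\le t_2\le t_1+1/\eps$, then
\[
\cS(t_2)+\frac12\int_{t_1}^{t_2}I\dd t+\eps\int_{t_1}^{t_2}\!\!\int\rho\,\sigma\dd t\le\cS(t_1)+C_0\eps^{1/8}.
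\]
\end{lemma}

\begin{proof}
Let $\mathsf e=\int\rho\,(B^2+|\cE^\sharp|^2+|\nabla\cE|^2)$. Since $p+1\ge3$, estimates \eqref{ZZ}, \eqref{final} and H\"older's inequality give, on every interval as in the statement,
\begin{equation}\label{cubic}
\eps\int_{t_1}^{t_2}\|\rho\|_3^3\dd t\le C_0,\qquad \int_{t_1}^{t_2}\mathsf e\dd t\le C_0\eps .
\end{equation}
As in the proof of \eqref{energy},
\[
\cS'=-I-\int\rho\,a+\iint(\cE^\sharp-Aw)\cdot(\nabla_w\tg+w\tg)\le-\tfrac34I-\int\rho\,a+C\mathsf e .
\]
By \eqref{riccati} and \eqref{B},
\[
\frac{\mathrm d}{\mathrm dt}\int\rho\,a=\int\rho\,D_ta+\iint\tg\,w\cdot\nabla a\ge-\int\rho\,a+\eps\int\sigma\,\eta*\rho-\tfrac14I-C\mathsf e .
\]
Subtract these inequalities and integrate, noting that $|\int\rho a|\le C_0\eps$ by \eqref{L2}. This gives the claim with $\sigma\,\eta*\rho$ in place of $\sigma\rho$.

To remove the convolution, apply Lemma~\ref{l:shift} for $t\ge2$, with $q=2$ and $\theta=\min(t-1,1/\eps)$. By \eqref{cubic}, $\int|\nabla\rho|^2/\rho\le C_0(t^{-1}+\eps)$. Hence $\|\rho-\eta*\rho\|_1\le C_0(t^{-1}+\eps)^{1/2}$, and this bound is trivial for $t\le2$. So $\eps\int_{t_1}^{t_2}\|\rho-\eta*\rho\|_1\dd t\le C_0\eps^{1/2}$. Interpolation with the $L^3$ bound in \eqref{cubic} gives $\eps\int_{t_1}^{t_2}\|\rho-\eta*\rho\|_2\dd t\le C_0\eps^{1/8}$. Since $\|\sigma\|_2\le C_0$, the lemma follows.
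\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:main}(iii).}
Let $\cS_*=\iint\tg\log(\tg/\rho_*M)$, so that $\cS_*\le\frac12I+m^{-1}\|\sigma\|_2^2$. The difference $\cS-\cS_*$ equals $\int\sigma\log\rho_*$ plus a constant, and $\int\rho\sigma=\|\sigma\|_2^2+\int\rho_*\sigma$. Since $\rho_*$ and $\log\rho_*$ are Lipschitz, Lemma~\ref{l:entropy} and \eqref{weak} give
\[
\cS_*(t_2)+m\eps\int_{t_1}^{t_2}\cS_*\dd t\le\cS_*(t_1)+C_0\big(e^{-c\eps t_1}+\delta^c\big).
\]
Applied on $[t,t_2]$, this inequality bounds $\cS_*(t)$ from below by $\cS_*(t_2)$, up to the same error. Taking $t_2=t_1+1/\eps$, we deduce
\[
(1+m)\,\cS_*(t_1+1/\eps)\le\cS_*(t_1)+C_0\big(e^{-c\eps t_1}+\delta^c\big).
\]
Moreover $\cS_*\le C_0$ at all times. By iteration, Pinsker's inequality and Lemma~\ref{l:PB},
\[
\|\rho-\rho_\infty\|_1\le\|\tg-f_\infty\|_1\le C_0\big(e^{-c\eps t}+\delta^c\big).
\]
Also $\|f-f_\infty\|_1\le\|\tg-f_\infty\|_1+C\|U\|_1$, where $U$ is controlled by \eqref{weak}. On the other hand, (ii) gives $\|f-f_\infty\|_1\le C_0\delta^{-1}e^{-c\eps t}$. Since $\min(\delta^c,\delta^{-1}e^{-c\eps t})\le e^{-c'\eps t}$ for some $c'>0$, both estimates in (iii) follow. They extend to general data by lower semicontinuity. \qed

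\subsection{Proof of Theorem~\ref{t:limit}}

At fixed $(\tau,\delta)$, the solution is a weak limit of solutions with regular data, locally uniformly in time, and $L^1$ distances are weakly lower semicontinuous. By a diagonal argument, we may thus assume that the data are regular and converge along the sequence, to $f_0$ in the norm $\nrm\cdot$ and to $\rho_*$ uniformly. Note that $\eps$ and $\tau$ tend to zero.

\smallskip
\emph{Step 1, The weak limit.} Let $j=\int vf\dd v$ and $\Pi=\int v\otimes v\,f\dd v$. In the original space variable and the time $s$, the first two moments of \eqref{VPFP} give
\[
\partial_s(\rho-\tau\dv j)+\dv\big(\rho\,\nabla\Delta^{-1}\sigma\big)=\delta^2\,\nabla^2:\Pi .
\]
We have $\iint|v|^2f\le C(1+H)\le C_0\delta^{-2}$, so $\tau\|j\|_1\le C_0\sqrt\eps$. We also have $\iint|v|^2f\le2d+I_v$ and $\delta^2\int_0^\infty I_v\dd s\le\tau^2H(f_0)\le C_0\eps$. Hence $\delta^2\Pi\to0$ in $L^1_{\rm loc}$. As $\rho$ is bounded in $L^p$, a subsequence converges in $H^{-1}$, locally uniformly in $s$, to a weakly continuous solution $\ras\in L^\infty(L^p)$ of \eqref{limit}.

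Since $\ras\in L^\infty(L^2)$ and $\Eas\in L^\infty(H^1)$, the commutator lemma of DiPerna and Lions \cite{DL} applies. For every Lipschitz function $\Phi$ of class $C^1$ and every $s$,
\[
\int\Phi(\ras(s))+\int_0^s\!\!\int\big(\ras\Phi'(\ras)-\Phi(\ras)\big)(\ras-\rho_*)=\int\Phi(\rho_0).
\]
If $\rho_0$ is bounded, a convex $\Phi$ vanishing up to $\max(\|\rho_0\|_\infty,\overline m)$ shows that $\ras$ is bounded. Bounded solutions of \eqref{limit} are unique \cite[Proposition~1.1]{CCCF}. In any case, dominated convergence gives
\begin{equation}\label{entlim}
\int\ras\log\ras(s)+\int_0^s\!\!\int\ras(\ras-\rho_*)=\int\rho_0\log\rho_0 .
\end{equation}
By strict convexity, weak convergence together with convergence of the entropy implies strong convergence in $L^1$. In particular $\ras\in C(\R_+;L^1)$.

\smallskip
\emph{Step 2, The initial layer.} Let $f_1$ be smooth and compactly supported in $\T^d\times\R^d$. By \eqref{L2} and \eqref{weak}, $(e^{t\cL}f_1)(\tau x,w)$ solves \eqref{moving} up to a source of size $O(\tau+\eps)$ in $L^1$, on bounded time intervals. Equation~\eqref{moving} is contractive in $L^1$. Letting $f_1\to f_0$, we find that for each fixed $T$
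\begin{equation}\label{layer}
\sup_{t\le T}\|\tg(t)-e^{t\cL}f_0\|_1\longrightarrow0 .
\end{equation}
By \eqref{L2} the entropies converge too. Since $e^{T\cL}f_0\to\rho_0M$ as $T\to\infty$, we get $\lim_{T\to\infty}\lim\cS(T)=\int\rho_0\log\rho_0$.

\smallskip
\emph{Step 3, Strong convergence.} We compare entropy balances, as Lions did for compressible fluids \cite{Li}. It suffices to prove convergence in $L^1$ along every sequence of collision times $t_k$ such that $\eps t_k\to s\in[0,\infty]$.

If $s=\infty$, both assertions follow from Theorem~\ref{t:main}(iii) and Lemma~\ref{l:PB}, which also give $\|\ras(s')-\rho_*\|_1\le C_0e^{-cs'}$ for all $s'$. If $t_k$ is bounded, only the density is concerned, and \eqref{layer} applies.

Suppose that $t_k\to\infty$ and $s<\infty$. Apply Lemma~\ref{l:entropy} a bounded number of times between $T$ and $t_k$. Pass to the limit using the weak lower semicontinuity of $\iint\rho\sigma$, and then let $T\to\infty$. By Step 2 and \eqref{entlim},
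\[
\limsup\cS(t_k)\le\int\ras\log\ras(s).
\]
But $\cS=\int\rho\log\rho+\iint\tg\log(\tg/\rho M)$, and $\rho(t_k)$ converges weakly to $\ras(s)$. Hence $\rho(t_k)\to\ras(s)$ and $\tg(t_k)\to\ras(s)M$ in $L^1$.

Finally, assume that $\tau/\delta^2\to\gamma$. Then $\cE(t)-\gamma\Eas(\eps t)\to0$ in $L^2$, uniformly for bounded $\eps t$. Moreover $\partial_tU+U=\cE-\cE^\sharp-AU$, and the last two terms are $O(\eps)$ in $L^1$ by \eqref{L2} and \eqref{weak}. Thus $U(t_k)\to\gamma\Eas(s)$ in $L^1$, which gives the convergence of $f$. \qed

\section{Transient growth}\label{s:growth}

We first construct a cold Coulomb explosion in which the density concentrates.

\begin{lemma}\label{l:cold}
There is a smooth radial solution on $[0,1)\times\R^d$ of
\[
\partial_s\mathsf n+\dv(\mathsf n\mathsf u)=0,\qquad \partial_s\mathsf u+\mathsf u\cdot\nabla\mathsf u=\mathsf F,\qquad \dv\mathsf F=\mathsf n\ge0,
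\]
with $\mathsf u(0)=0$, $\|\mathsf n(0)\|_p\le1$, and $\|\mathsf n(s)\|_p\to\infty$ as $s\to1$. The density has compact support. At infinity, $\mathsf u$, $\partial_s\mathsf u$ and $|x|\nabla\mathsf u$ are $O(|x|^{1-d})$.
\end{lemma}

\begin{proof}
Let $R''=R^{1-d}$ with $R(0)=1$, $R'(0)=0$, and set $G(\xi)=\xi R'(\xi)/R(\xi)$. Then $\xi G'=G-G^2+\xi^2R^{-d}$, so $G'>0$ wherever $\xi>0$ and $G\le1$. If $d\ge3$, then $R'$ has a finite positive limit and $G\to1$. If $d=2$, then $G$ exceeds $1$ somewhere. Otherwise $(\xi R'-R)'=\xi/R$ would be nondecreasing, which forces $\xi R'-R\to\infty$, a contradiction. In both cases there is $\xi_0$ such that $G$ is strictly increasing on $[0,\xi_0]$ and $G(\xi_0)>2/d$.

Choose a smooth positive function $\mathsf k\le\min(d/2,1/G)$ on $(0,\xi_0]$, equal to $1/G$ near $\xi_0$ and to $d/2$ near $0$. Let $\zeta(r)$ be a smooth cutoff that passes from $0$ to $1$ on a short interval near $r=1$. Solve
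\[
r\xi'=-k\,\xi,\qquad k(r)=\zeta(r)\,\mathsf k(\xi(r)),\qquad \xi(0)=\xi_0 .
\]
Then $k=d/2$ for large $r$, so that $\xi$ is eventually a multiple of $r^{-d/2}$. On some interval $J$ we have $kG(\xi)=1$ and $k<d/2$.

Take $\mathsf n(0)=\xi^2(d-2k)$. It is smooth, nonnegative and compactly supported, and its radial field is $r\xi^2$. Until shells cross, the shell of initial radius $r$ has radius $rR(s\xi(r))$, and
\[
\partial_r\big[rR(s\xi)\big]=R(s\xi)\big(1-k\,G(s\xi)\big).
\]
This is positive for $s<1$ and vanishes on $J$ at $s=1$. So the solution is smooth for $s<1$, and a positive mass concentrates on a sphere as $s\to1$. The decay at infinity is read from the velocity $r\xi R'(s\xi)$. A dilation in space ensures that $\|\mathsf n(0)\|_p\le1$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:growth}.}
We use a modulated energy in the manner of Brenier \cite{Br}, in the original units. Fix $s_0<1$ with $\|\mathsf n(s_0)\|_p>N$. Constants may depend on $s_0$. Consider any sequence of parameters with $\tau\le1$ and $\varkappa:=\delta^2\tau^{d/p-2}\to0$, and set
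\[
\ell=\tau\varkappa^{1/4},\qquad t_0=\delta\,\ell^{d/(2p)},\qquad \vartheta=t_0^2/\ell^2 .
\]
Then $\ell\to0$ and $t_0^2/\tau^2\le\vartheta\le\varkappa^{1/2}\to0$.

On the cell $(-\frac12,\frac12)^d$, with a fixed cutoff $\zeta$ equal to $1$ near the origin, define
\[
\bar\rho=\ell^{-d/p}\,\mathsf n(t/t_0,x/\ell),\qquad \bar u=\vartheta^{-1/2}\zeta(x)\,\mathsf u(t/t_0,x/\ell),\qquad \bar E=\delta^{-2}\nabla\Delta^{-1}(\bar\rho-\mu).
\]
Here $\mu=\int\bar\rho$ is a fixed multiple of $\ell^{d-d/p}$. For small $\ell$ we have $\partial_t\bar\rho+\dv(\bar\rho\bar u)=0$. The periodic field $\bar E$ differs from the free-space field by $O(\mu\delta^{-2})$. Let $\cR=\bar E-\partial_t\bar u-\bar u\cdot\nabla\bar u$ and $\omega=(1+|x|/\ell)^{-d}$. Since $2d-2\ge d$, Lemma~\ref{l:cold} gives, for $t\le s_0t_0$,
\begin{equation}\label{residual}
t_0^2|\cR|^2\le C\ell^{d}/\vartheta,\qquad \vartheta|\bar u|^2+t_0|\nabla\bar u|\le C\omega .
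\end{equation}

Take $f_0=(1-\mu+\bar\rho(0))M$, so that $\nrm{f_0}\le2$. Suppose that the smooth solution exists up to time $s_0t_0$. Write $f=f_1+f_2$, where $f_1$ and $f_2$ solve the linear equation with field $E$ and start from $(1-\mu)M$ and $\bar\rho(0)M$. With $w=v-\bar u$ and $\tE=E-\bar E$, set
\[
\cG=\iint f_1\log\frac{f_1}{(1-\mu)M(w)}+\frac12\iint|w|^2f_2+\frac{\delta^2}2\|\tE\|_2^2 .
\]
All three terms are nonnegative, and $\cG(0)=d\mu/2$. We differentiate, drop the dissipative terms, and use $\rho-\bar\rho=1-\mu+\delta^2\dv\tE$:
\[
\cG'\le\iint f\,w\cdot\big(\cR-\tau^{-1}\bar u-w\cdot\nabla\bar u\big)+\frac{d\mu}\tau-\int\big(1-\mu+\delta^2\dv\tE\big)\,\bar u\cdot\tE .
\]
The entropy inequality in $v$ gives $\iint f\,w\cdot b\le C\cG+C\int\rho|b|^2$ for any field $b(x)$, and also $\iint f|w|^2\omega\le C\cG+C\int\rho\omega$. Moreover $\tE\dv\tE=\dv(\tE\otimes\tE)-\frac12\nabla|\tE|^2$. With \eqref{residual} we obtain
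\[
t_0\cG'\le C\Big(\cG+\mu+\frac{\ell^d}\vartheta+\int\rho\,\omega+\frac{t_0^2}{\delta^2}\|\bar u\|_2^2\Big).
\]
Since $\int\omega\le C\ell^d|\log\ell|$, the last term is at most $C\ell^d/\vartheta$. Since $\delta^2\|\nabla\omega\|_2^2\le C\delta^2\ell^{d-2}\le C\vartheta\mu$,
\[
\int\rho\,\omega\le\mu+\int\omega+\delta^2\|\tE\|_2\|\nabla\omega\|_2\le C\mu+\cG .
\]
Gr\"onwall's lemma gives $\cG(s_0t_0)\le C(\mu+\ell^d/\vartheta)=o(\mu/\vartheta)$.

For any $\Phi\in C_c^\infty(\R^d)$ we deduce that, at time $s_0t_0$,
\[
\Big|\int(\rho-\bar\rho)\,\Phi(x/\ell)\dd x\Big|\le C_\Phi\big(\ell^d+\sqrt{\vartheta\mu\,\cG}\big)=o(\mu).
\]
That is, $\ell^{d/p}\rho(s_0t_0,\ell\,\cdot)$ converges to $\mathsf n(s_0)$ in distributions. Its $L^p$ norm on the dilated cell equals $\|\rho(s_0t_0)\|_p$. Therefore $\liminf\|\rho(s_0t_0)\|_p\ge\|\mathsf n(s_0)\|_p>N$. As the sequence of parameters was arbitrary, the theorem follows. \qed

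\end{document}
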